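\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\fo{\mathfrak{o}}
\def\fh{\mathfrak{h}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
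\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}

\title{The least odd degree of a point on a hyperelliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhargava has conjectured that if a typical locally soluble hyperelliptic curve of genus $g$ has a point of odd degree, then the least such degree is $g$ or $g+1$. The upper bound is in work of Beneish and Granville. We prove asymptotic forms of the lower bound. Over $\Q$, the proportion of these curves with a point of odd degree $\leq m$ is at most $3\cdot 2^{m-g}$. This tends to $0$ as soon as $g-m\to\infty$, which was previously known for fixed $m$. Over a number field $K$ the proportion is at most $\theta^{(g-m)[K:\Q]}$, for an absolute constant $\theta<1$. Hence, in every genus $g\geq 2$, the exact bound predicted by Bhargava holds outside a proportion of curves that is exponentially small in $[K:\Q]$. For the remaining curves we determine the whole set of degrees of points in terms of the index. In particular, most locally soluble curves of genus two over a number field of large degree have no rational point.
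\end{abstract}
\maketitle

\section{Introduction}

A curve over a number field has points of every large degree that is divisible by its index. It is much harder to say which small degrees occur, even for a curve chosen at random. Here we study this question for hyperelliptic curves.

Let $K$ be a number field, let $g\geq 2$, and let $C=C_f$ be the curve of genus $g$ given by
\[
z^2=f(x,y),
\]
where $f$ is a separable binary form of degree $2g+2$ over $K$. As in Beneish and Granville \cite{BG}, we write $D(C)$ for the set of degrees of closed points of $C$, and $D(C)^{\rm inf}$ for the set of $n$ such that the points of degree $n$ generate infinitely many fields. The index $G(C)$ is the gcd of $D(C)$. All even degrees occur, so $G(C)$ is $1$ or $2$.

Over $\Q$ we take $f$ integral and order the curves by the largest absolute value of a coefficient. Over a general $K$ we follow \cite{BSW}: we take $f$ up to multiplication by $K^{\times 2}$, and order by the height on the weighted projective space $\P(2,\dots,2)$. A curve is \emph{locally soluble} if it has a point over every completion of $K$. Such curves have positive density (see \cite{PS1,BSW}).

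If $G(C)=1$ then $C$ has a point of odd degree $\leq g+1$. This is proved in \cite[\S 11.1]{BG}, where it is presented as one half of the following conjecture.

\begin{Conjecture}[Bhargava]\label{conj}
For almost all locally soluble hyperelliptic curves of genus $g$ and index $1$, the least odd element of $D(C)$ is whichever of $g$ and $g+1$ is odd.
\end{Conjecture}

The other half is a lower bound. For an odd integer $m$ with $1\leq m<g$, let $\delta_K(g,m)$ be the upper density, among the locally soluble curves of genus $g$ over $K$, of those that have a point of odd degree $\leq m$. The conjecture implies that $\delta_K(g,m)=0$.

\begin{Theorem}\label{thm:Q}
For all $g\geq 2$ and all odd $m<g$ we have
\[
\delta_\Q(g,m)\leq 3\cdot 2^{m-g}.
\]
\end{Theorem}

So the least odd degree is $g-O(1)$ with high probability. For example, whatever the genus, fewer than $1\%$ of the curves have a point of odd degree $\leq g-9$.

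Bhargava \cite{Bh} proved that $\delta_\Q(g,1)=o(2^{-g})$. Bhargava, Gross and Wang \cite[Theorem 7 and Corollary 8]{BGW} proved that $\delta_\Q(g,m)\to 0$ as $g\to\infty$ for each \emph{fixed} $m$, and that the Selmer set which controls these points has average size less than $2$ whenever $m<g$. Bhargava, Shankar and Wang \cite[Theorem 3]{BSW} proved that $\delta_K(g,1)\to0$ as $g\to\infty$ for each fixed $K$. For curves with a marked Weierstrass point there are related results on rational points \cite{PS2} and on points of small degree \cite{GM,LS}.

\subsection{Number fields and the exact threshold}
Our bound improves with the degree of the base field, and this lets us reach the degree predicted by Conjecture \ref{conj}.

\begin{Theorem}\label{thm:K}
There is an absolute constant $\theta<1$ such that, for every number field $K$, every $g\geq 2$ and every odd $m<g$,
\[
\delta_K(g,m)\leq \theta^{(g-m)[K:\Q]}.
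\]
If $K$ has $\nu$ places above $2$ then also $\delta_K(g,m)\leq 7^{\nu}\,2^{-(g-m)[K:\Q]}$.
\end{Theorem}

The case $m=1$ gives the following. In the earlier results quoted above, the proportion tends to $0$ only as the genus grows.

\begin{Corollary}\label{cor:pointless}
Fix $g\geq 2$. The proportion of locally soluble hyperelliptic curves of genus $g$ over $K$ that have a $K$-rational point tends to $0$ as $[K:\Q]\to\infty$.
\end{Corollary}

For instance, if $[K:\Q]\geq 7$ and $2$ is inert in $K$, then Corollary \ref{cor:product} and Theorem \ref{thm:local}(a) show that more than $99\%$ of the locally soluble curves of genus two over $K$ violate the Hasse principle.

\subsection{The set of degrees}
Once the odd degrees below $g$ are excluded, the index determines everything.

\begin{Theorem}\label{thm:degrees}
Let $g\geq2$. Outside a set of upper density at most $\theta^{[K:\Q]}$, the locally soluble hyperelliptic curves $C$ of genus $g$ over $K$ satisfy
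\[
D(C)=D(C)^{\rm inf}=
\begin{cases}
2\Z_{\geq1} & \text{if } G(C)=2,\\
2\Z_{\geq1}\cup\Z_{\geq g} & \text{if } G(C)=1.
\end{cases}
\]
\end{Theorem}

These results fall short of Conjecture \ref{conj} in two ways. For fixed $K$ and $g$ our exceptional proportion is not zero. Also, we measure it among all locally soluble curves, and we do not prove that the curves of index $1$ have positive density. If they have lower density $c>0$, then the proportion of them that violate the prediction of the conjecture is at most $\theta^{[K:\Q]}/c$.

\subsection*{Strategy and organization}
The orbit counts of \cite{BGW,BSW} bound $\delta_K(g,m)$ by a product of local constants. Each constant is the probability that a degree one class, taken modulo twice the Jacobian, comes from an effective divisor of degree $m$. As in \cite{Bh,PS2}, the places above $2$ are the useful ones.

Our starting point is that $z\mapsto -z$ is the identity modulo $2$. So the square of a degree zero line bundle on the integral model is trivial modulo $2$, and multiplying a sheaf by such a square does not change its direct image on $\P^1$ modulo $2$. An effective divisor of degree $m<g$ makes this direct image an unbalanced rank two bundle, and a random bundle is that unbalanced with probability about $|2|^{g-m}$.

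The difficulty is that the model is often not regular, and its singularities can be arbitrarily bad. We never analyze them. Instead we compare the count of classes with a volume on the Jacobian, and compute the average of that volume on one smooth parameter space. For this we use the spectral correspondence \cite{BNR}, and we extend a volume form across a subset of codimension two, a familiar device in $p$-adic integration (compare \cite{GWZ}).

Section \ref{sec:global} states the counting theorem that we quote, and reduces Theorems \ref{thm:Q} and \ref{thm:K} to a local result, Theorem \ref{thm:local}. Section \ref{sec:mod2} studies line bundles modulo $2$, and section \ref{sec:measure} constructs the parameter space. We prove Theorem \ref{thm:local} in sections \ref{sec:sections} and \ref{sec:small}, and Theorem \ref{thm:degrees} in section \ref{sec:degrees}.

\section{Two-covers and a local constant}\label{sec:global}

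Fix $g\geq2$ and an odd $m$ with $1\leq m<g$, and write
\[
m=2r+1,\qquad j=g-m\geq1 .
\]
Let $J=\Pic^0_C$ and $J^1=\Pic^1_C$, and let $\fh$ be the hyperelliptic class, of degree $2$. If $f$ is defined over a field $F$, let $W_f\subset J^1(F)$ be the set of classes $D-r\fh$, where $D$ is an effective $F$-rational divisor of degree $m$ on $C_f$.

\subsection{The local constant}
Let $F$ be a finite extension of $\Q_2$ with ring of integers $\fo$. Give the forms over $\fo$ the Haar measure $df$ of total mass $1$; the inseparable forms have measure zero and will be ignored. Call $f$ \emph{soluble} if $C_f(F)\neq\emptyset$, and let $\mu_F$ be the measure of the set of soluble forms. For soluble $f$, let $\rho(f)$ be the proportion of the elements of the finite set $J^1(F)/2J(F)$ that meet $W_f$. Put
\[
\rho_F=\frac1{\mu_F}\int_{f\text{ soluble}}\rho(f)\,df .
\]
Solubility and $\rho(f)$ are unchanged when $f$ is multiplied by a square. So we get the same average if we count forms up to squares.

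\subsection{Counting two-covers}
A \emph{two-cover} of $J^1$ is a map $\pi\colon Y\to J^1$ from a torsor under $J$ such that $\pi(y+a)=\pi(y)+2a$. The locally soluble two-covers, up to isomorphism, form the set $\Sel_2(J^1)$. Let $\Sel^{(m)}(C)$ consist of those for which $\pi(Y(K_v))$ meets $W_f\subset J^1(K_v)$ at every place $v\mid 2$.

\begin{Theorem}[\cite{BGW} for $K=\Q$, \cite{BSW} in general]\label{thm:count}
When the locally soluble hyperelliptic curves of genus $g$ over $K$ are ordered by height, the limsup of the average size of $\Sel^{(m)}(C)$ is at most $2\prod_{v\mid 2}\rho_{K_v}$.
\end{Theorem}

This is the weighted orbit count of \cite[\S\S10--12]{BGW} and \cite[\S\S3, 6]{BSW}, with one particular choice of weights. Since it is not displayed there in our notation, we explain how to read it off.

The group $\Gamma=\SL_{2g+2}/\mu_2$ acts on the space $V$ of pairs $(A,B)$ of symmetric matrices, with invariant form $f=(-1)^{g+1}\det(Ax-By)$. The variety of $g$-dimensional subspaces isotropic for both $A$ and $B$ is a two-cover $Y$ of $J^1$. This identifies $\Sel_2(J^1)$ with the locally soluble $\Gamma(K)$-orbits over $f$. It also identifies $J^1(K_v)/2J(K_v)$ with the soluble $\Gamma(K_v)$-orbits, each of which has stabilizer $J[2](K_v)$.

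The orbits of bounded height are counted with a product of $\Gamma(K_v)$-invariant, locally constant weights $w_v$ supported on the soluble orbits. The upper bound obtained is the Tamagawa number $\tau(\Gamma)=2$ times the product of the local masses
\[
\int \sum_{\text{orbits over } f}\frac{w_v}{\#J[2](K_v)}\;df .
\]
If $w_v$ is the indicator function of solubility, the integrand is $|2|_v^{-g}$. The product formula then bounds the average size of $\Sel_2(J^1)$ by $2$, which is \cite[Theorem 6]{BGW} and \cite[Theorem 7]{BSW}. At each $v\mid2$ we take instead the indicator function of the condition that $Y\times_{J^1}\Sym^mC$ has a $K_v$-point. This function is invariant. It is locally constant because these varieties form a smooth proper family over the open subset of $V$ where $f$ is separable. The change multiplies the integrand by $\rho(f)$, and so multiplies the mass by $\rho_{K_v}$.

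\begin{Corollary}\label{cor:product}
We have $\delta_K(g,m)\leq\prod_{v\mid2}\rho_{K_v}$.
\end{Corollary}

\begin{proof}
By Hilbert's irreducibility theorem \cite[Chapters 9 and 13]{Se} we may assume that $f$ has Galois group $S_{2g+2}$. Suppose that $C$ has a point of odd degree $\leq m$. Adding fibres of $C\to\P^1$ gives an effective divisor of degree $m$, and so a class $L\in W_f\subset J^1(K)$. Its hyperelliptic conjugate $\fh-L$ also lies in $W_f$. The maps $J\to J^1$ given by $a\mapsto 2a+L$ and $a\mapsto 2a+\fh-L$ are two-covers in $\Sel^{(m)}(C)$.

They are isomorphic only if $2L-\fh\in 2J(K)$, that is, only if some $E\in J^1(K)$ has $2E=\fh$. The geometric solutions of $2E=\fh$ correspond to the partitions of the roots of $f$ into two sets of odd size, and $S_{2g+2}$ fixes none of these. So $\#\Sel^{(m)}(C)\geq2$, and Theorem \ref{thm:count} applies.
\end{proof}

\subsection{The local theorem}
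The main work of the paper is the following estimate.

\begin{Theorem}\label{thm:local}
Let $F$ be a finite extension of $\Q_2$ with residue field of order $q$, and put $|2|=2^{-[F:\Q_2]}$. Let $\kappa=1$ if $F$ is unramified, and $\kappa=2$ otherwise.
\begin{enumerate}[{\rm (a)}]
\item We have $\displaystyle \rho_F\leq \frac{|2|^{g-m}}{(1-q^{-1})^{\kappa}(1-q^{-2})(1-q^{-3})}<7\,|2|^{g-m}$.
\item If $F=\Q_2$ then $\rho_F\leq 3\cdot2^{m-g}$.
\item If $q\leq 8$ then $\rho_F\leq 1-2^{-164}$.
\end{enumerate}
\end{Theorem}

We have made no attempt to optimize the constant in (c).

\begin{proof}[Proof of Theorems \ref{thm:Q} and \ref{thm:K}]
By Corollary \ref{cor:product}, part (b) gives Theorem \ref{thm:Q} and part (a) gives the second bound in Theorem \ref{thm:K}. For $v\mid2$ put $t_v=(g-m)[K_v:\Q_2]$. If $t_v\geq4$ then $\rho_{K_v}\leq 7\cdot2^{-t_v}\leq2^{-t_v/4}$ by (a). If $t_v\leq3$ then $q\leq8$, so $\rho_{K_v}\leq(1-2^{-164})^{t_v/3}$ by (c). Since $\sum_{v\mid 2}t_v=(g-m)[K:\Q]$, we can take $\theta=(1-2^{-164})^{1/3}$.
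\end{proof}

\section{Line bundles modulo 2}\label{sec:mod2}

Until section \ref{sec:degrees} we fix a finite extension $F$ of $\Q_2$, with ring of integers $\fo$, uniformizer $\varpi$ and residue field $k$ of order $q$. Let $e$ be its ramification index, so that $|2|=q^{-e}$. A subscript $k$ denotes reduction modulo $\varpi$.

\subsection{Integral models and rank two bundles}
Let $R$ be an $\fo$-algebra, and let $f$ be any binary form of degree $2g+2$ over $R$. The equation $z^2=f$ defines a finite flat cover $p\colon\cC_f\to\P^1_R$ with $p_*\cO=\cO\oplus\cO(-g-1)$. Thus $H^0(\cC_f,\cO)=R$, and
\begin{equation}\label{eq:Lie}
H^1(\cC_f,\cO)=H^1(\P^1_R,\cO(-g-1))
\end{equation}
is free of rank $g$, compatibly with base change. It follows that the relative Picard functor is a smooth algebraic space, whose Lie algebra is \eqref{eq:Lie}; see \cite[\S\S8.3--8.4]{BLR}. We write $\cL(i)$ for $\cL\otimes p^*\cO(i)$.

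A \emph{pair over $f$} consists of a rank two vector bundle $\cE$ on $\P^1_R$ and a map $\varphi\colon\cE\to\cE(g+1)$ of trace $0$ and determinant $-f$. Since $\varphi^2=f$, letting $z$ act by $\varphi$ gives a sheaf $\cL$ on $\cC_f$ with $p_*\cL=\cE$. A $2\times2$ matrix over a field has a cyclic vector exactly when it is not scalar. So $\cL$ is invertible if and only if $\varphi$ is non-scalar at every point, and then $\deg\cL=\deg\cE+g+1$. Every line bundle on $\cC_f$ arises from a pair in this way.

If $f$ is separable over $F$ then $\cL$ is always invertible, because a scalar $\varphi$ vanishes and gives a double zero of $f$. Over $k$ we can split $\cE$ and write
\begin{equation}\label{eq:matrix}
\varphi=\begin{pmatrix}h&u\\ w&h\end{pmatrix},\qquad f=h^2+uw ,
\end{equation}
and $\cL$ is invertible if and only if $u$ and $w$ have no common zero.

\begin{Lemma}\label{lem:square}
Let $R$ be a local ring in which $2=0$, and let $\cM$ be a line bundle of degree zero on $\cC_f$. Then $\cM^{\otimes2}$ is trivial.
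\end{Lemma}

\begin{proof}
As $p$ is finite, $\cM$ is trivial on the preimages of the members of an open cover of $\P^1_R$. A transition function $\alpha+\beta z$ has square $\alpha^2+\beta^2f$, which is also its norm. So $\cM^{\otimes2}$ is the pullback of the norm of $\cM$. That norm is a line bundle of degree zero on $\P^1_R$, and so is trivial.
\end{proof}

\subsection{A subgroup of volume one}
Now let $f$ be a form over $\fo$ that is separable over $F$. Let $\vol$ be the Haar measure on $J(F)$ attached to the lattice \eqref{eq:Lie} in the Lie algebra of $J$, and transport it to $J^1(F)$. Let $P_f$ be the group of line bundles of degree zero on $\cC_f$.

\begin{Lemma}\label{lem:volume}
The special fibre of $\cC_f$ has exactly $q^g$ line bundles of degree zero. The restriction map $P_f\to J(F)$ is injective, and its image is an open subgroup of volume $1$.
\end{Lemma}

\begin{proof}
In characteristic $2$ the map $p$ is a universal homeomorphism, so the special fibre is geometrically irreducible. Its line bundles of degree zero are therefore the $k$-points of a smooth connected commutative group of dimension $g$ \cite[\S9.2]{BLR}. By Lemma \ref{lem:square} this group is killed by $2$. So it is unipotent, and it has $q^g$ points.

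Suppose that $\cM\in P_f$ is trivial on the generic fibre. Then it has a section $s$ that is nonzero modulo $\varpi$. Hence $(p_*\cM)_k=\cO(a)\oplus\cO(-a-g-1)$ with $a\geq0$. In \eqref{eq:matrix}, the entry $u$ has positive degree and the entry $w$ has degree $-2a$. They have no common zero, so $a=0$ and $w$ is a nonzero constant. Then $s$ and $\varphi s$ generate $(p_*\cM)_k$. So $s$ generates $\cM$, which proves injectivity.

By smoothness $P_f$ surjects onto the $q^g$ line bundles on the special fibre. The kernel is the group of points, with coordinates in $\varpi\fo$, of a $g$-dimensional formal group with Lie algebra \eqref{eq:Lie}. It has volume $q^{-g}$.
\end{proof}

The index of $P_f$ in $J(F)$ is unbounded as $f$ varies, but it cancels in the next inequality.

\begin{Proposition}\label{prop:thicken}
For every soluble $f$ we have $\rho(f)\leq\vol(W_f+2P_f)$.
\end{Proposition}

\begin{proof}
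The set $W_f+2J(F)$ is a union of $[2J(F):2P_f]$ translates of $W_f+2P_f$. By Lemma \ref{lem:volume},
\[
[2J(F):2P_f]\leq[J(F):P_f]=\vol(J(F)).
\]
Therefore $\rho(f)=\vol(W_f+2J(F))/\vol(J(F))\leq\vol(W_f+2P_f)$.
\end{proof}

\section{A measure on the universal Jacobian}\label{sec:measure}

If $X$ is smooth of relative dimension $d$ over $\fo$, let $\mu_X$ be the measure on $X(\fo)$ that gives mass $q^{-id}$ to each fibre of $X(\fo)\to X(\fo/\varpi^i)$. Locally it is the measure attached to any generator of the sheaf of $d$-forms.

\subsection{The parameter space}
Let $\cN$ be the $\fo$-scheme of $g\times(g+2)$ matrices $N$ of linear forms in $x,y$ that have rank $g$ at every point of $\P^1$. It is open in an affine space. Each $N$ gives an exact sequence
\begin{equation}\label{eq:Kronecker}
0\to\cE_N\to\cO^{g+2}\xrightarrow{N}\cO(1)^g\to0,
\end{equation}
in which $\cE_N$ has rank $2$ and degree $-g$. Over a field $\cE_N=\cO(-\alpha)\oplus\cO(-\beta)$, with $\alpha,\beta\geq0$ and $\alpha+\beta=g$.

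Conversely, let $\cE$ be a bundle on $\P^1$ over a local ring, whose closed fibre has this form. Then $\cE^\vee$ is globally generated and $H^0(\cE^\vee)$ is free of rank $g+2$. The kernel of the evaluation map has no cohomology, so it is isomorphic to $\cO(-1)^g$. Dualizing shows that $\cE\cong\cE_N$ for some $N$. Since this presentation is canonical, the isomorphisms $\cE_N\to\cE_{N'}$ correspond to the elements of $\GL_g\times\GL_{g+2}$ that carry $N$ to $N'$. Let $H$ be the quotient of this group by the diagonal scalars. Then
\[
\dim H=2g^2+4g+3=\dim\cN+3,
\]
where dimensions are relative to $\fo$.

Let $U$ be the scheme of all $(N,\varphi)$, where $\varphi\colon\cE_N\to\cE_N(g+1)$ has trace $0$. On each fibre, $\varphi$ is a section of
\begin{equation}\label{eq:entries}
\cO(g+1)\oplus\cO(g+1+\alpha-\beta)\oplus\cO(g+1-\alpha+\beta),
\end{equation}
and all three degrees are positive. So $U$ is a vector bundle over $\cN$. In particular it is smooth over $\fo$, and $H$ acts on it. A point of $U$ gives a pair over $f=-\det\varphi$. If $f$ is separable, a point of $U(F)$ over $f$ gives a point of $J^1(F)$.

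\subsection{Comparing measures}
The next result is where we dispose of the singularities of the models $\cC_f$.

\begin{Proposition}\label{prop:mass}
Let $S\subset U(\fo)$ be open and stable under $H(\fo)$. For each separable $f$, let $S_f\subset J^1(F)$ be the set of classes given by the points of $S$ over $f$. Then
\[
\int\vol(S_f)\,df\leq\frac{\mu_U(S)}{\mu_H(H(\fo))}.
\]
\end{Proposition}

\begin{proof}
Let $\cA$ be the affine space over $\fo$ of all binary forms of degree $2g+2$, and let $\cC\to\cA$ be the universal curve. Let $U'\subset U$ be the open subscheme where $\varphi$ is non-scalar at every point of $\P^1$. By the descriptions above, the natural map
\[
\lambda\colon U'\to\Pic^1_{\cC/\cA}
\]
is an $H$-torsor over an open subspace of its target.

The target is smooth over $\cA$, and its relative tangent bundle is the constant bundle \eqref{eq:Lie}. So it carries a nowhere vanishing top form $df\wedge\eta$, where $\eta$ is the translation-invariant $g$-form that defines $\vol$. Let $\omega_H$ be an invariant generator of the top forms on the reductive group $H$. Pulling back $df\wedge\eta$ and multiplying by $\omega_H$ along the fibres of $\lambda$ gives a nowhere vanishing top form $\Omega$ on $U'$, relative to $\fo$.

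We claim that $U\setminus U'$ has codimension at least $2$ in $U$. By \eqref{eq:entries}, for fixed $N$ and a fixed point of $\P^1$, the value of $\varphi$ ranges over all $2\times 2$ matrices of trace $0$. The scalar ones have codimension $3$ in characteristic $0$, and codimension $2$ in characteristic $2$. Letting the point vary, $U\setminus U'$ has codimension at least $2$ in the generic fibre of $U$, and at least $1$ in the special fibre. This proves the claim.

As $U$ is regular, $\Omega$ extends to a nowhere vanishing top form on all of $U$. Hence $\mu_U$ is the measure $|\Omega|$ on the whole of $U(\fo)$.

The points of $U(F)$ with $f$ separable lie in $U'(F)$. On them $\lambda$ is a submersion, and $|\Omega|$ decomposes as $df$, times $\vol$ on $J^1(F)$, times the Haar measure of $H(F)$ on the fibres. If $L\in S_f$, then the fibre over $(f,L)$ meets $S$ in at least one free $H(\fo)$-orbit, which has measure $\mu_H(H(\fo))$. Fubini's theorem completes the proof.
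\end{proof}

\section{Effective divisors and unbalanced bundles}\label{sec:sections}

Let $S\subset U(\fo)$ be the set of $(N,\varphi)$ such that the reduction of $\cE_N(r)$ modulo $2$ has a section which is nonzero modulo $\varpi$. This set is open and stable under $H(\fo)$.

\begin{Lemma}\label{lem:divisor}
For every separable $f$ over $\fo$ we have $W_f+2P_f\subset S_f$.
\end{Lemma}

\begin{proof}
Let $D$ be an effective divisor of degree $m$ on $C_f$. Let $\cD$ be its closure in $\cC_f$, with ideal sheaf $\cI$. Then $\cD$ is finite and flat of rank $m$ over $\fo$. So $p_*\cI$ is flat over $\fo$, and its reduction is a subsheaf of colength $m$:
\begin{equation}\label{eq:ideal}
(p_*\cI)_k\subset\cO\oplus\cO(-g-1).
\end{equation}
In particular $p_*\cI$ is a vector bundle of rank $2$ and degree $-g-1-m$. Put
\[
\cE=(p_*\cI)^\vee(-g-1-r),
\]
which has degree $-g$, and let $\varphi$ be the transpose of multiplication by $z$. The relative dualizing sheaf of $p$ is $p^*\cO(g+1)$. So duality shows that on the generic fibre $(\cE,\varphi)$ is the pair attached to the class $D-r\fh$. Hence it is a pair over $f$. The projection $p_*\cI\to\cO(-g-1)$ is a section of $\cE(r)$, and by \eqref{eq:ideal} it is nonzero modulo $\varpi$.

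We next check that $\cE\cong\cE_N$ for some $N$. If not, $\cE_k$ has a summand of positive degree. Its other summand then has degree $\leq-g-1$, so $(p_*\cI)_k(r)$ has a nonzero section. As $r<g+1$, this section lies in the first summand of \eqref{eq:ideal}. It is therefore a nonzero form of degree $r$ in $x,y$ that vanishes on $\cD_k$. But such a form cuts out a subscheme of length $2r<m$ on the special fibre of $\cC_f$, a contradiction. So $D-r\fh\in S_f$.

Finally let $\cL$ be the sheaf on $\cC_f$ given by $(\cE,\varphi)$, which need not be invertible, and let $\cM\in P_f$. The sheaf $\cL\otimes\cM^{\otimes2}$ is isomorphic to $\cL$ locally on $\P^1_\fo$, so it also comes from a pair over $f$. By Lemma \ref{lem:square} with $R=\fo/2$, it has the same reduction modulo $2$ as $\cL$. Both the splitting type over $k$ and the condition that defines $S$ depend only on this reduction. So the class of $\cL\otimes\cM^{\otimes2}$ lies in $S_f$.
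\end{proof}

\begin{Lemma}\label{lem:count}
With $\kappa$ as in Theorem \ref{thm:local},
\[
\frac{\mu_U(S)}{\mu_H(H(\fo))}\leq\frac{q^{-ej}}{(1-q^{-1})^\kappa(1-q^{-2})}.
\]
\end{Lemma}

\begin{proof}
The condition that defines $S$ involves only $N$ modulo $2$. So $\mu_U(S)$ is the number of matrices in $\cN(\fo/2)$ that satisfy it, divided by $q^{e\dim\cN}$.

Over $k$, the bundle $\cE_N(r)$ has degree $2r-g=-j-1$. If it has a nonzero section then it is $\cO(a)\oplus\cO(-a-j-1)$ for some $a\geq0$. The $N\in\cN(k)$ with a given value of $a$ form at most one $H(k)$-orbit. The stabilizer is $\Aut(\cE_N)/k^\times$, which has order $(q-1)q^{2a+j+2}$. Let $n_a$ be the size of this orbit. Since $\dim H=\dim\cN+3$,
\begin{equation}\label{eq:na}
\frac{n_a}{q^{\dim\cN}}\leq\mu_H(H(\fo))\,\frac{q^3}{(q-1)q^{2a+j+2}}=\mu_H(H(\fo))\,\frac{q^{-j-2a}}{1-q^{-1}}.
\end{equation}
If $e=1$, summing over $a$ gives the result.

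In general, let $Z$ be the scheme of all $(N,[s])$ with $N\in\cN$ and $Ns=0$. Here $[s]$ is a point of the projective space of vectors of $g+2$ forms of degree $r$. These are $g(r+2)$ equations, so the expected relative dimension of $Z$ is
\[
\dim\cN+(g+2)(r+1)-1-g(r+2)=\dim\cN-j .
\]
We claim that $Z$ is smooth of this dimension. We must show that at each geometric point the differential $(\dot N,\dot s)\mapsto\dot Ns+N\dot s$ maps onto $H^0(\cO(r+1))^g$. Write $\cE=\cE_N$. By \eqref{eq:Kronecker}, the cokernel of $\dot s\mapsto N\dot s$ is $H^1(\cE(r))$. The map from the $\dot N$ to this cokernel is the composite
\[
\Hom(\cO^{g+2},\cO(1)^g)\to\Hom(\cE,\cO(1)^g)\to\Ext^1(\cE,\cE)\to\Ext^1(\cO(-r),\cE).
\]
The first map is onto because $H^1(\cO)=0$. The second is onto because $H^1(\cE^\vee)=0$. The third is onto because $s\colon\cO(-r)\to\cE$ is injective and $\Ext^2$ vanishes on $\P^1$. This proves the claim.

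Every matrix that we are counting lifts to a point of $Z(\fo/2)$, and by smoothness
\[
\#Z(\fo/2)=q^{(e-1)(\dim\cN-j)}\,\#Z(k)=q^{(e-1)(\dim\cN-j)}\sum_{a\geq0}n_a\,\#\P^a(k).
\]
Divide by $q^{e\dim\cN}$ and use \eqref{eq:na}. The result follows from the identity
\[
\sum_{a\geq0}\#\P^a(k)\,q^{-2a}=\frac1{(1-q^{-1})(1-q^{-2})}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(a) and (b)]
Combining Propositions \ref{prop:thicken} and \ref{prop:mass} with Lemmas \ref{lem:divisor} and \ref{lem:count} gives
\begin{equation}\label{eq:main}
\mu_F\,\rho_F\leq\frac{|2|^{g-m}}{(1-q^{-1})^\kappa(1-q^{-2})}.
\end{equation}
It remains to bound $\mu_F$ from below. Write $f=\sum_if_ix^{2g+2-i}y^i$. Modulo $\varpi$ we have
\begin{equation}\label{eq:sigma}
\partial f/\partial x=y\sigma^2\quad\text{and}\quad\partial f/\partial y=x\sigma^2,
\end{equation}
where $\sigma$ is the form of degree $g$ over $k$ whose coefficients are the square roots of the $f_i$ with $i$ odd. The special fibre of $\cC_f$ has one $k$-point above each point of $\P^1(k)$, and it is smooth wherever $\sigma\neq0$. So by Hensel's lemma $f$ is soluble unless $\sigma$ vanishes at all of $0,1,\infty$. As $g\geq2$, this gives $\mu_F\geq1-q^{-3}$. That proves (a), since the constant there is at most $128/21$.

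If $F=\Q_2$, then $f$ is also soluble when $f_0\equiv1\pmod 8$, and this event is independent of $\sigma$. So $\mu_F\geq57/64$. Now (b) follows from \eqref{eq:main}, because $\frac83\cdot\frac{64}{57}<3$.
\end{proof}

\section{Small residue fields}\label{sec:small}

Part (a) of Theorem \ref{thm:local} can be trivial when $(g-m)[F:\Q_2]$ is very small. To cover these cases we exhibit, uniformly in $g$, a positive proportion of classes that do not meet $W_f$.

Let $\cE_0=\cO(-\lfloor g/2\rfloor)\oplus\cO(-\lceil g/2\rceil)$ on $\P^1_k$. Since $m$ is odd and $m<g$, we have $r<\lfloor g/2\rfloor$, so $\cE_0(r)$ has no nonzero section. There are $q^{3g+6}$ matrices $\varphi$ as in \eqref{eq:matrix} on $\cE_0$, and their entries $u$ and $w$ have degrees at least $g$. Call $\varphi$ \emph{admissible} if $u$ and $w$ are coprime and $x$ divides $u$ exactly once. Let $\sigma$ be the form attached to $h^2+uw$ by \eqref{eq:sigma}. If $\varphi$ is admissible then $uw$ has a simple zero at $x=0$, so $\sigma$ does not vanish there. When $\sigma\neq0$ put
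\[
T(\varphi)=\sum_{\xi}q^{-\deg\xi},
\]
where $\xi$ runs over the distinct closed points of $\P^1_k$ at which $\sigma$ vanishes.

\begin{Lemma}\label{lem:regular}
We have $\displaystyle 1-\rho_F\geq q^{-3g-6}\sum_{\varphi\text{ \rm admissible}}4^{-T(\varphi)}$.
\end{Lemma}

\begin{proof}
Fix a form $\bar f$ over $k$ that arises from exactly $n(\bar f)>0$ admissible matrices. They all have the same $\sigma$, and so the same value $T$ of $T(\varphi)$. Every lift $f$ of $\bar f$ to $\fo$ is soluble, and the special fibre of $\cC_f$ is integral.

We first show that $\cC_f$ is regular for a proportion at least $4^{-T}$ of the lifts. It can only fail to be regular above a zero $\xi$ of $\sigma$. Let $\mathfrak n$ be the maximal ideal of the local ring of $\P^1_\fo$ at $\xi$. Dehomogenize $f$, and choose $c$ in this ring with $c^2\equiv f\pmod{\mathfrak n}$. Since
\[
z^2-f=(z-c)^2+2c(z-c)+(c^2-f),
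\]
the surface is regular above $\xi$ if and only if $c^2-f\notin\mathfrak n^2$. If we replace $f$ by $f+\varpi f^*$, this condition fails for at most one value of $f^*(\xi)$. These values are independent as $\xi$ varies, because $\sigma$ has degree $g$. So the proportion of regular lifts is at least $\prod_\xi(1-q^{-\deg\xi})\geq4^{-T}$.

Let $f$ be a regular lift. Line bundles on $C_f$ extend uniquely to $\cC_f$, so $J(F)=P_f$. By Lemmas \ref{lem:square} and \ref{lem:volume}, reduction maps $J^1(F)/2J(F)$ onto the set of $q^g$ line bundles of degree $1$ on the special fibre, with fibres of equal size. By semicontinuity, a class that meets $W_f$ reduces to a line bundle $\cL$ with $H^0(\cL(r))\neq0$.

Each admissible $\varphi$ over $\bar f$ gives a line bundle of degree $1$ with $p_*\cL\cong\cE_0$, and so with $H^0(\cL(r))=0$. Each line bundle arises from at most $\#(\Aut(\cE_0)/k^\times)\leq q^3$ matrices. Therefore $1-\rho(f)\geq n(\bar f)\,q^{-g-3}$.

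The lifts of $\bar f$ have measure $q^{-2g-3}$. Summing over $\bar f$ and using $\mu_F\leq1$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(c)]
Choose $\varphi$ uniformly at random. It is admissible exactly when $u(1,y)$ has degree $\deg u-1$, $w(1,y)$ has degree $\deg w$, and these two polynomials are coprime. Two random polynomials over $k$ of given positive degrees are coprime with probability $1-q^{-1}$. So $\varphi$ is admissible with probability $q^{-1}(1-q^{-1})^3$, which is at least $1/16$ for $q\leq8$.

Let $\xi$ be a closed point of degree $d\leq(g+1)/2$. The values of $u,u',w,w'$ at $\xi$, computed in an affine coordinate, are independent and uniformly distributed. The form $\sigma$ vanishes at $\xi$ when $u'w+uw'$ does, which has probability at most $2q^{-d}$. There are at most $2q^d$ closed points of degree $d$, and a nonzero $\sigma$ has at most one zero of degree $>(g+1)/2$. So, if we set $T=0$ when $\sigma=0$, the mean of $T$ is at most
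\[
1+\sum_{d\geq1}2q^d\cdot2q^{-d}\cdot q^{-d}\leq5 .
\]
Hence the mean of $T$ over the admissible $\varphi$ is at most $80$. Lemma \ref{lem:regular} and Jensen's inequality give $1-\rho_F\geq\frac1{16}\cdot4^{-80}=2^{-164}$.
\end{proof}

\section{Determining the set of degrees}\label{sec:degrees}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
Apply Theorem \ref{thm:K} with $m$ the largest odd integer below $g$. Outside a set of upper density at most $\theta^{[K:\Q]}$, the curve $C$ has no point of odd degree $<g$, and $f$ has Galois group $S_{2g+2}$. Let $C$ be such a curve.

By Faltings' theorem, infinitely many points of degree $n$ generate infinitely many fields. By Hilbert's irreducibility theorem there are infinitely many such points whenever $C$ has a $K$-rational divisor of degree $n$ whose linear system is free of base points. Applying this to the multiples of $\fh$ shows that $2\Z_{\geq1}\subset D(C)^{\rm inf}$. This settles the case $G(C)=2$.

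Suppose that $G(C)=1$, so that every rational divisor class contains a rational divisor. Let $m_0$ be the odd one of $g$ and $g+1$. By Riemann--Roch every rational class of degree $m_0$ is effective. An effective rational divisor of degree $m_0$ contains a closed point of odd degree, and that degree is at least $m_0$. So the divisor is a single closed point $P$.

Let $n=m_0+2i$ with $i\geq0$ and $n\geq g+1$. The base locus of $|P+i\fh|$ is a rational subdivisor of $P$, so it is either empty or all of $P$. It is not $P$, because
\[
h^0(P+i\fh)\geq n+1-g>\max\{i+1,\,2i+1-g\}=h^0(i\fh).
\]
So $n\in D(C)^{\rm inf}$.

There remains the degree $n=g$, when $g$ is odd. Take any $L\in J^1(K)$. We saw in the proof of Corollary \ref{cor:product} that $2L-\fh\notin2J(K)$. Also $J(K)[2]=0$, since the Galois group is $S_{2g+2}$. As observed in \cite[Remark 4]{BGW}, it follows that $J(K)$ has positive rank. So there are infinitely many rational classes of degree $g$, and each of them contains a closed point of degree $g$.
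\end{proof}

\end{document}
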